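\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1.2in, bottom=1.4in, left=1.3in, right=1.3in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\FF}{\mathbf F}
\newcommand{\KK}{\mathbf K}
\newcommand{\Mb}{\overline M}
\newcommand{\Yb}{\overline Y}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}
\title{Vojta's inequality implies that almost all hyperelliptic curves are determined by their conductor}
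\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta\in\ZZ[t_1,\dotsc,t_k]$ and let $g\geq 1$. For almost all $b\in\ZZ^k$ we describe the curves of genus $g$ over $\QQ$ with good reduction at the primes not dividing $\Delta(b)$. Apart from curves of small height, their moduli points are specializations of the finitely many solutions of the geometric Shafarevich problem on $\{\Delta\neq0\}$. We deduce that almost every hyperelliptic curve with a rational Weierstrass point is, up to quadratic twist, the only curve of its genus with its conductor. The results rest on Vojta's truncated inequality for points of bounded degree, two proofs of which were announced in December 2026.
\end{abstract}

\section{Introduction}

Fix an integer $g\geq1$ and a finite set of primes $S$. Shafarevich conjectured, and Faltings \cite{Fa} proved, that only finitely many curves of genus $g$ over $\QQ$ have good reduction outside $S$. Our aim is to say which curves these are when $S$ is the set of prime divisors of a typical value $\Delta(b)$ of a given polynomial. There are two evident sources. One can specialize at $b$ a family of curves which is smooth over $\{\Delta\neq 0\}$, and a fixed curve occurs whenever its bad primes happen to divide $\Delta(b)$. We show that for almost all $b$ there is nothing else.

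As a consequence we obtain a uniqueness statement. For almost all monic $f\in\ZZ[X]$ of degree $2g+1$, every curve of genus $g$ over $\QQ$ with the same conductor as
$$C_f:\quad Y^2=f(X)$$
is a quadratic twist of $C_f$. The competing curve is not assumed to be hyperelliptic, and the bound for the number of exceptional $f$ saves a power.

Von K\"anel \cite{vK} bounded effectively the heights of the hyperelliptic curves with good reduction outside $S$. In December 2026, two proofs of effective forms of Vojta's truncated inequality \cite{Vo} were announced, one by Alp\"oge and an anonymous collaborator working with Claude \cite{Al}, and one by OpenAI \cite{OA}; see \cite{R1,R2} for reports. That inequality bounds the height of any curve with good reduction outside $S$ by $O(1+\sum_{p\in S}\log p)$, and it is our starting point. We have not verified the announced proofs. The inequality is therefore stated as hypothesis (V) in section \ref{secprelim}, and our main results are conditional on it. The other results which we quote are published.

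The proof combines the fibre power method of Caporaso, Harris and Mazur \cite{CHM} with the positivity of the logarithmic cotangent bundle of the moduli space of curves. We apply (V) to many curves at once. They belong to different parameters $b$ lying in one very short box, and their sets of bad primes may be nearly disjoint. The forms $\dlog\Delta$ make up for the contribution of all these primes to Vojta's inequality.

The article is arranged as follows. Section \ref{secprelim} contains the definitions, and section \ref{secstat} contains the results and a comparison with earlier work. In section \ref{secgeom} we study families of curves. In section \ref{secarith} we prove Proposition \ref{propmain}, which is the main step, by the following strategy. If many $b$ carry an unexplained curve, then many of them lie in one short box. Vojta's inequality forces the moduli point of the curve to be an algebraic function of $b$ on a large part of this box. Hilbert's irreducibility theorem shows that this function is rational, and that it neither degenerates nor ramifies outside $\{\Delta=0\}$. So the curves are explained after all. In section \ref{secproof} we deduce the theorem and the corollary.

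Curves are smooth, projective and geometrically connected, and a curve of genus one means an elliptic curve. We write $h$ for the absolute logarithmic Weil height on projective space. For an integer $N\neq0$ we denote by $\rad N$ the product and by $\omega(N)$ the number of its prime divisors. Implied constants may depend on $g$, on $\Delta$, on the weights in section \ref{secstat} and on the choices made in section \ref{secprelim}.

\section{Geometric preliminaries}\label{secprelim}

Let $M\subset\Mb$ be the coarse moduli schemes over $\ZZ$ of smooth and of stable curves of genus $g$. We fix a projective embedding of $\Mb$. For a curve $C$ over $\QQ$ we write $[C]\in M(\QQ)$ for its moduli point and $h(C)$ for the height of this point. Let $f_p(C)$ be the conductor exponent at $p$ of the Jacobian of $C$. We define the conductor of $C$ by
$$N(C)=\prod p^{\max(1,f_p(C))},$$
where $p$ runs through the primes of bad reduction of $C$. For $g=1$ this is the usual conductor. For $g\geq 2$ it also records the primes at which $C$ is bad and its Jacobian is good.

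Let $Y$ be the fine moduli space over $\QQ$ of curves of genus $g$ with level $3$ structure. It is smooth, the group $\Gamma=\mathrm{GSp}_{2g}(\mathbb F_3)$ acts on it with quotient $M_\QQ$, and $[Y/\Gamma]$ is the moduli stack. We fix a smooth projective compactification $\Yb$ which maps to $\Mb_\QQ$ and whose boundary $E$ has simple normal crossings. We also fix a projective embedding of $\Yb$, with hyperplane bundle $A$ and height $h$.

Let $\mathcal Y$ be the set of $y\in Y(\Qb)$ whose image $[y]$ in $M$ is a rational point. These points have degree at most $|\Gamma|$. For $y\in\mathcal Y$ let $n(y)$ be the product of the primes $p\neq3$ which ramify in $\QQ(y)$ or at which $[y]$ reduces into $\Mb\setminus M$. If $C$ has good reduction outside the divisors of $N$, then any level structure on $C$ gives $y\in\mathcal Y$ with
\begin{equation}\label{eq:level}
[y]=[C],\qquad n(y)\mid N,\qquad h(C)\ll h(y)+1.
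\end{equation}

Let $\Delta\in\ZZ[t_1,\dotsc,t_k]$ be non-constant and let $U\subset\Af^k_\QQ$ be the complement of its zero set. For a field $F\supseteq\QQ$ we denote by $\Phi(F)$ the set of non-constant morphisms $\varphi:U_F\to M_F$ which are induced by a smooth family of curves over some finite \'etale cover of $U_F$. We write $\Phi=\Phi(\QQ)$. This is the set of solutions of the geometric Shafarevich problem on $U$, and it is finite by Lemma \ref{lemfinite}.

We now state Vojta's inequality \cite[Conjecture 2.3]{Vo}.

\medskip
\noindent{\bf (V)} \emph{Let $Z$ be a smooth projective variety over a number field $K$, let $D$ be a simple normal crossings divisor and let $L$ be an ample divisor on $Z$. Let $r\geq1$ and $\varepsilon>0$. Then all points $P$ of degree at most $r$ outside a proper closed subset of $Z$ satisfy}
$$h_{K_Z+D}(P)\leq \frac{1}{[K(P):\QQ]}\Bigl(\log|\disc K(P)|+\sum_v\log N(v)\Bigr)+\varepsilon h_L(P)+O(1).$$
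\emph{The sum runs over the finite places $v$ of $K(P)$ at which $P$ meets $D$ on a fixed model, and $N(v)$ is the size of the residue field.}

\section{Statement of the results}\label{secstat}

We fix real weights $w_1,\dotsc,w_k\geq1$ with sum $w$. For $H\geq1$ let $\mathcal B(H)$ be the set of $b\in\ZZ^k$ with $\Delta(b)\neq0$ and $|b_i|\leq H^{w_i}$ for all $i$. Its cardinality is asymptotic to $2^kH^w$. We call a curve $C$ of genus $g$ over $\QQ$ \emph{sporadic for $b$} if it has good reduction at all primes not dividing $\Delta(b)$ and if $[C]\neq\varphi(b)$ for all $\varphi\in\Phi$.

\medskip
\noindent{\bf Theorem.} \emph{Assume} (V). \emph{There are constants $c,\eta>0$ such that for all real $H\geq B\geq1$, the number of $b\in\mathcal B(H)$ which admit a sporadic curve $C$ with $h(C)\geq\log B$ is at most}
$$c\,H^wB^{-\eta}.$$

Thus if $B$ tends to infinity with $H$, however slowly, then for almost all $b$ every curve with good reduction outside the divisors of $\Delta(b)$ either has height less than $\log B$ or has one of the moduli points $\varphi(b)$. The first alternative cannot be dropped. For $\Delta=t_1$, any fixed curve is sporadic for a positive proportion of all $b$.

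In the next result $f=X^n+a_1X^{n-1}+\dotsb+a_n$ runs through the separable polynomials in $\ZZ[X]$ of degree $n=2g+1$ with $|a_i|\leq H^i$.

\medskip
\noindent{\bf Corollary.} \emph{Assume} (V). \emph{There is $\eta>0$ such that all but a proportion $O(H^{-\eta})$ of these $f$ have the following property. Every curve $C$ of genus $g$ over $\QQ$ with $N(C)=N(C_f)$ is a quadratic twist of $C_f$.}

\medskip
Twists have to be allowed. For example, if an elliptic curve has reduction type III at $p\geq5$, then its twist by the quadratic character of conductor $p$ has the same conductor. The proof shows that a small part of the conductor already identifies $C_f$. For any fixed $\delta>0$, and with $\eta$ depending on $\delta$, it suffices that $C$ has good reduction outside the divisors of $2\disc(f)$ and that the primes dividing $N(C)$ exactly once have product at least $H^\delta$.

We now compare these statements with earlier work. The results of von K\"anel \cite{vK}, and for elliptic curves those of Brumer and Silverman \cite{BS}, hold for every $S$ and bound the height or the number of the curves. They do not identify the curves. Neither does the height bound which follows directly from (V). We recall this bound in Lemma \ref{lemszpiro}, and we claim no novelty for it. Even the application of (V) to a pair of curves leaves much room. An elliptic curve whose discriminant $D$ is squarefree and of typical size contributes about $\frac16\log|D|$ to the left-hand side of (V), while the right-hand side is about $\log|D|$. So the inequality on $\Yb\times\Yb$ does not prevent two such curves from sharing their discriminant.

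For $g=1$ the corollary fits the heuristics of Watkins \cite{Wa}, according to which the number of elliptic curves of conductor at most $X$ has order $X^{5/6}$. The theorem belongs to the circle of statements which say that a typical member of a family has only the points forced by the generic member. The theorem of Poonen and Stoll \cite{PS} on the rational points of $C_f$ is an unconditional result of this kind.

Several ideas in the proof are borrowed. Fibre powers were used to deduce uniformity from Lang's conjectures in \cite{CHM}, and for integral points by Abramovich \cite{Ab}. Granville \cite{Gr} applied $abc$ to several shifts of a polynomial at once in his work on squarefree values. Ultrapowers were brought to Diophantine geometry by Robinson and Roquette \cite{RR}. The rigidity of the hyperelliptic family in Proposition \ref{proprigid} is close to much more general results of Castel \cite{Ca} and of Chen and Salter \cite{CS}; we give a direct proof of the case that we need.

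Finally, we point out that our argument is by contradiction and gives no values for $c$ and $\eta$. It uses (V) for varieties of arbitrarily large dimension.

\section{Families of curves}\label{secgeom}

The results of this section do not depend on (V). We first treat the finiteness of $\Phi$, then we construct logarithmic forms on $Y$, and in the last part we characterize the hyperelliptic family.

For $\varphi\in\Phi(F)$ let $U_\varphi$ be the normalization of the reduced fibre product $U_F\times_MY$. The group $\Gamma$ acts transitively on the geometric fibres of $U_\varphi\to U_F$. On adding a level structure to a family inducing $\varphi$, we see that some component of $U_\varphi$ is dominated by a finite \'etale cover of $U_F$. Hence $U_\varphi\to U_F$ is finite \'etale, of degree at most $|\Gamma|$.

\begin{lemma}\label{lemfinite}
The set $\Phi(\Qb)$ is finite, and $\Phi(F)=\Phi(\Qb)$ for every algebraically closed $F\supseteq\Qb$. If $U=\Gm$, then this set is empty.
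\end{lemma}

\begin{proof}
The variety $U_\CC$ has only finitely many connected \'etale covers $U'$ of degree at most $|\Gamma|$. An infinite sequence of distinct non-constant morphisms $U'\to Y_\CC$ would restrict to such a sequence on a very general curve in $U'$. This contradicts the theorem of Par\v{s}in and Arakelov \cite{Ar} if $g\geq2$, and the theorem of de Franchis for hyperbolic curves if $g=1$. Thus $\Phi(\CC)$ is finite. It is stable under $\mathrm{Aut}(\CC)$, so its elements are defined over $\Qb$. Any element of $\Phi(F)$ is defined over a field which embeds into $\CC$ over $\Qb$, and this gives the second claim. If $U=\Gm$, then composing one element of $\Phi(\CC)$ with the translations of $\Gm$ would give infinitely many.
\end{proof}

The bundle $\Omega^1_{\Yb}(\log E)$ is ample with respect to $Y$. This means that for some $a\geq1$ the sheaf $\mathrm{Sym}^a\Omega^1_{\Yb}(\log E)\otimes A^{-1}$ is generated at every point of $Y$ by its global sections. For $g\geq2$ see M\"oller, Viehweg and Zuo \cite{MVZ}; for $g=1$ it holds because $Y$ is a hyperbolic curve.

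\begin{lemma}\label{lemforms}
Let $1\leq e\leq\dim Y$. There is $q\geq1$ with the following property. For any point $y$ of $Y$ with values in a field and any subspace $\Lambda$ of dimension $e$ of the tangent space at $y$, some section
$$\tau\in H^0\bigl(\Yb,\Omega^e_{\Yb}(\log E)^{\otimes q}\otimes A^{-1}\bigr)$$
has non-zero restriction to $\Lambda$.
\end{lemma}

\begin{proof}
Put $r=\dim\mathrm{Sym}^a\Lambda$ and $q=ar/e$, so that $\det\mathrm{Sym}^a\Lambda^\vee=(\det\Lambda^\vee)^{\otimes q}$. Let $V$ be a vector space of dimension $\dim Y$. Restriction to the $e$-dimensional subspaces of $V^\vee$ defines maps from $\bigwedge^r\mathrm{Sym}^aV$ and from $(\bigwedge^eV)^{\otimes q}$ to the space of sections of $\mathcal O(q)$ on the Grassmannian. The second map is surjective, so the first lifts to a $\mathrm{GL}(V)$-equivariant map $\bigwedge^r\mathrm{Sym}^aV\to(\bigwedge^eV)^{\otimes q}$. We apply the corresponding map of bundles to the wedge product of $r$ global sections which restrict to a basis of $\mathrm{Sym}^a\Lambda^\vee$. It remains to multiply the result by a section of $A^{r-1}$ which does not vanish at $y$.
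\end{proof}

For the rest of this section let $n=2g+1$, let $t_1,\dotsc,t_n$ be the coefficients of a monic polynomial $f$ of degree $n$, and let $\Delta=2\disc(f)$. The family $C_f$ defines an element $\varphi_0\in\Phi$.

\begin{proposition}\label{proprigid}
Let $\varphi\in\Phi$. There are a dense open set $U_0\subseteq U$ and a constant $p_0$ with the following property. Suppose that there exist $b\in\ZZ^n\cap U_0(\QQ)$, a curve $C$ over $\QQ$ with $[C]=\varphi(b)$, and a prime $p>p_0$ with $\ord_p\Delta(b)=1$ and $f_p(C)\leq1$. Then $\varphi=\varphi_0$.
\end{proposition}

\begin{proof}
The stack $\mathcal U=[U_\varphi/\Gamma]$ is a finite \'etale gerbe over $U$ and carries a family of curves. The fundamental group of $U(\CC)$ is the braid group $B_n$, with standard generators $\sigma_1,\dotsc,\sigma_{2g}$. We get an exact sequence
$$1\to G\to\pi_1(\mathcal U_\CC)\to B_n\to1,$$
where $G\subseteq\Gamma$ is a group of automorphisms of a fibre. Let $\rho$ be the monodromy representation on the first integral cohomology of this fibre. It is faithful on $G$. We choose $U_0$ such that $U_\varphi$ equals the reduced fibre product over $U_0$. We choose $p_0\geq|\mathrm{GL}_{2g}(\mathbb F_3)|$ such that the gerbe and the family extend over the complement of $\{\Delta=0\}$ in $\Af^n_{\ZZ[1/p_0!]}$.

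We first show that $\sigma_1$ has a lift $\tau_1$ such that $\rho(\tau_1)-1$ is nilpotent of rank at most one. Let $\mathcal O$ be the strict henselization of $\Af^n_\ZZ$ at the reduction of $b$ modulo $p$. Since $\ord_p\Delta(b)=1$, the ring $\mathcal O/(\Delta)$ is regular. By Abhyankar's lemma \cite[XIII.5]{SGA}, the prime-to-$p$ fundamental group of $\mathcal O[1/\Delta]$ is the procyclic group $I$ of the Kummer covers $\Delta^{1/m}$ with $p\nmid m$. The prime-to-$p$ fundamental group $\Pi$ of $\mathcal U$ over $\mathcal O[1/\Delta]$ acts on the $3$-adic cohomology, and it is an extension of $I$ by $G$. The inertia at the generic point of $\{\Delta=0\}$ gives a map from the preimage of $\langle\sigma_1\rangle$ to $\Pi$ which is compatible with $\rho$. It sends the lifts of $\sigma_1$ onto a coset of $G$.

The level structures on $C$ form a $\Gamma$-torsor with an equivariant map to the fibre of $U_\varphi$ over $b$. Thus $C$ is the fibre of our family at a rational point of $\mathcal U$ above $b$, and the inertia group of $\QQ_p$ maps to $\Pi$. It surjects onto $I$, because $\Delta(b)$ is a uniformizer at $p$. Hence its image meets the above coset. As $f_p(C)\leq1$, the Jacobian of $C$ is semistable at $p$ with toric rank at most one. So every inertia element acts by a unipotent operator which differs from $1$ in rank at most one, and we obtain $\tau_1$.

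An element of $B_n$ has at most one lift on which $\rho$ is unipotent. Indeed, two such lifts have a common $m$-th power for some $m\geq1$, so they have the same image under $\rho$, which is faithful on $G$. Each $\sigma_i$ is conjugate to $\sigma_1$ and therefore has a unique such lift $\tau_i$. The braid relations say that $\sigma_i\sigma_{i+1}$ conjugates $\sigma_i$ into $\sigma_{i+1}$, and that $\sigma_j$ centralizes $\sigma_i$ for $|i-j|\geq2$. By uniqueness the $\tau_i$ satisfy the same relations. Thus the sequence splits, and $\varphi$ is induced by a family over $U_\CC$ with monodromy $\sigma_i\mapsto T_i=\rho(\tau_i)$.

The $T_i$ are non-trivial, since otherwise the Jacobian would be constant, and so would $\varphi$ by Torelli's theorem. They are conjugate, so $T_ix=x+\kappa\langle x,v_i\rangle v_i$ with $\kappa\in\QQ^\times$ and $v_i\neq0$. Suppose that $\langle v_i,v_{i+1}\rangle=0$ for some $i$. Then $T_i$ and $T_{i+1}$ commute, and the braid relation gives $T_i=T_{i+1}$. By conjugation all $T_j$ are equal, which contradicts the semisimplicity of monodromy \cite[4.2.6]{De}. Hence $\langle v_i,v_{i+1}\rangle\neq0$. After changing the signs of the $v_i$, the braid relations now give
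$$\kappa\langle v_i,v_{i+1}\rangle=1,\qquad\langle v_i,v_j\rangle=0\ \text{ for }|i-j|\geq2.$$
This Gram matrix has determinant one. So the $v_i$ form a basis of the rational cohomology, and the matrices of the $T_i$ in this basis do not depend on $\varphi$. Modulo any prime, a non-zero invariant subspace of $\bigoplus\ZZ v_i$ contains some $v_i$ and then all of them, even after an extension of scalars. Therefore the representation is absolutely irreducible and all invariant lattices are homothetic.

The monodromy of the family $C_f$ also sends the $\sigma_i$ to transvections, by the Picard--Lefschetz formula. Hence the two integral local systems are isomorphic. The homomorphisms between them form a Hodge structure of rank one and weight zero by \cite[4.1.2]{De}, so the isomorphism respects the Hodge structures. It respects the unimodular intersection forms up to sign, and the sign is $+1$ since both forms are polarizations. Torelli's theorem gives $\varphi=\varphi_0$.
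\end{proof}

\section{Vojta's inequality in short boxes}\label{secarith}

In this section we assume (V). We restate it for generic points, we collect some counting estimates, and then we prove Proposition \ref{propmain}.

We fix a non-principal ultrafilter on the positive integers $\nu$ and we mark ultrapowers with a star. Heights, divisibility and cardinalities are extended termwise. A subset of an ultrapower is \emph{internal} if it is given by a sequence of subsets. A point with coordinates in ${}^*\Qb$ has \emph{bounded degree} if it is given by a sequence of points of bounded degree. Implied constants are always ordinary real numbers.

Let $T$ be a smooth quasi-projective variety over $\QQ$, with a fixed model and a fixed projective embedding. A \emph{logarithmic $(r,q)$-form} on $T$ is a section of $\Omega^r(\log)^{\otimes q}$ on a normal crossings compactification. This notion is independent of the compactification. Such forms pull back under morphisms, and forms with the same $q$ can be wedged factor by factor.

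\begin{lemma}\label{lemvojta}
Let $z\in T({}^*\Qb)$ have bounded degree, let $Z$ be the smallest closed subvariety of $T_{\Qb}$ containing $z$, and let $r=\dim Z$. Suppose that $z$ is integral and that its field of definition is unramified at all primes not dividing $N\in{}^*\ZZ\setminus\{0\}$. Let $\omega_0,\dotsc,\omega_s$ be logarithmic $(r,q)$-forms on $T$ whose restrictions to $Z$ are not all zero, and let $\psi:Z\dashrightarrow\PP^s$ be the map which they define. Then for every real $\varepsilon>0$,
$$h(\psi(z))\leq q\log\rad N+\varepsilon h(z)+O(1).$$
\end{lemma}

\begin{proof}
We take a resolution $\tilde Z$ of the closure of $Z$ in a compactification of $T$, defined over a number field, on which the preimage $D$ of the boundary has simple normal crossings. The $\omega_i$ give sections of $q(K_{\tilde Z}+D)$. The point $z$ lies in no proper closed subset of $Z$ defined over $\Qb$. Therefore it lifts to $\tilde Z$, it avoids the exceptional set in (V), and it satisfies $h(\psi(z))\leq qh_{K_{\tilde Z}+D}(z)+O(1)$ and $h_L(z)\ll h(z)+1$.

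Apart from a fixed finite set, only primes $p\mid N$ contribute to the bracket in (V). If $p$ exceeds the degree of the field, then it is tame. A place above $p$ with ramification index $e$ and residue degree $f$ then contributes at most $((e-1)f+f)\log p$, so that $p$ contributes at most $\log p$ after division by the degree. The remaining primes contribute $O(1)$.
\end{proof}

\begin{lemma}\label{lemszpiro}
For $y\in\mathcal Y$ we have $\log n(y)\ll h(y)+1$ and $h(y)\ll\log n(y)+1$.
\end{lemma}

\begin{proof}
As $y$ has degree at most $|\Gamma|$, we have $\log|\disc\QQ(y)|\ll h(y)+1$. One of the finitely many equations of $\Mb\setminus M$ does not vanish at $[y]$, and its value is divisible by all primes at which $[y]$ reduces into the boundary. This proves the first estimate.

If the second fails, then there is $y\in{}^*\mathcal Y$ such that $h(y)/(\log n(y)+1)$ is infinite. Its locus $Z$ over $\Qb$ has dimension $e\geq1$. We take $\tau$ from Lemma \ref{lemforms} for the tangent space of $Z$ at $y$, and we multiply it by the coordinate sections of $A$. Lemma \ref{lemvojta} gives $h(y)\leq q\log n(y)+\frac12h(y)+O(1)$, a contradiction.
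\end{proof}

We now introduce short boxes. Let $H$ and $R$ be infinite positive elements of ${}^*\mathbb R$ and ${}^*\ZZ$ respectively, such that
\begin{equation}\label{eq:scale}
\log R=o(\log H),\qquad \frac{\log H}{\log\log H}=o(\log R).
\end{equation}
Here $o(1)$ denotes an infinitesimal. For any real $c\geq1$ and any non-zero $N\in{}^*\ZZ$ with $|N|\leq H^{O(1)}$, the usual bound for $\omega(N)$ gives
\begin{equation}\label{eq:divisors}
c^{\omega(N)}\leq R^{o(1)},\qquad(\log H)^c\leq R^{o(1)}.
\end{equation}
Let $\FF$ be the set of elements of ${}^*\Qb$ of bounded degree and of height $O(\log H)$, and let $\KK=\FF\cap{}^*\QQ$. The standard height inequalities show that $\KK$ is a field with algebraic closure $\FF$. Polynomials and varieties over $\FF$ are meant in the ordinary sense, so they have finite degree.

We call an internal subset of $\{1,\dotsc,R\}^k$ \emph{small} if it has at most $R^{k-\varepsilon}$ elements for some real $\varepsilon>0$, and \emph{large} otherwise. A finite union of small sets is small. The zero set of a non-zero polynomial over $\FF$ has $O(R^{k-1})$ elements and is small.

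We shall use Walkowiak's form \cite{Wk} of Hilbert's irreducibility theorem. For each $d$ there is $c$ with the following property. Let $P\in\ZZ[s,X]$ be irreducible over $\QQ$, of total degree at most $d$ and of degree at least two in $X$, with coefficients bounded by $H_0\geq3$. Then for $R_0\geq3$, the number of integers $|s|\leq R_0$ such that $P(s,X)$ has a rational root is at most
\begin{equation}\label{eq:hit}
c\,(\log H_0\log R_0)^cR_0^{1/2}.
\end{equation}

\begin{lemma}\label{lemsmall}
Suppose that $\Delta$ is squarefree over $\QQ$, of degree $d$, and that the coefficient of $t_1^d$ is non-zero. Let $b_0\in{}^*\ZZ^k$ have coordinates in $\KK$. Each of the following conditions defines a small set of $u\in\{1,\dotsc,R\}^k$.
\begin{itemize}
\item[(i)] $\Delta(b_0+u)$ is divisible by $N$, for a given squarefree $N$ with $R<N\leq H^{O(1)}$.
\item[(ii)] The primes dividing both $\Delta(b_0+u)$ and $\partial_1\Delta(b_0+u)$ have product greater than $R$.
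\item[(iii)] The point $u$ lifts to $V(\KK)$, for a given geometrically irreducible variety $V$ over $\KK$ with a generically finite dominant morphism $V\to\Af^k$ of degree at least two.
\item[(iv)] $P(u)Q(u)\neq0$, and $e$ divides $\ord_pP(u)$ for all $p\nmid Q(u)$. Here $e\geq2$ is a given integer, $P$ and $Q$ are given coprime polynomials with coefficients in $\KK\cap{}^*\ZZ$, and $P$ is irreducible over $\KK$.
\end{itemize}
\end{lemma}

\begin{proof}
We fix $u_2,\dotsc,u_k$. The congruence in (i) has $O(d^{\omega(N)})$ solutions $u_1$ modulo $N$. Since $N>R$, (i) follows from (\ref{eq:divisors}). In (ii) the product divides the resultant of the two polynomials with respect to $u_1$. This resultant has size at most $H^{O(1)}$, and it is non-zero outside a small set. It has at most $R^{o(1)}$ squarefree divisors, and we apply the preceding count to each of those exceeding $R$.

In (iii) we may replace $V$ by a birational hypersurface $\{P(u,X)=0\}$. By Bertini's theorem, and since $\ZZ^k$ is Zariski dense, there is a primitive $v\in\ZZ^k$ such that $P(u+sv,X)$ is absolutely irreducible of degree at least two in $X$ for all $u$ outside a hypersurface. The box is covered by $O(R^{k-1})$ lines of direction $v$. By (\ref{eq:hit}) and (\ref{eq:divisors}), each line not contained in the hypersurface contributes at most $R^{1/2+o(1)}$ points.

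In (iv) we choose $v$ such that, for $u$ outside a hypersurface, $P(u+sv)$ is non-constant, squarefree and coprime to $Q(u+sv)$. On such a line, the common prime divisors of the values of $P$ and $Q$ divide the non-zero resultant $N$, and $|N|\leq H^{O(1)}$. So the condition implies $P(u+sv)=aX^e$ with an integer $X$ and a divisor $a$ of $N^{e-1}$. There are at most $R^{o(1)}$ choices for $a$ which are free of $e$-th powers. For each of them $aX^e-P(u+sv)$ is irreducible, and (\ref{eq:hit}) applies again.
\end{proof}

\begin{proposition}\label{propmain}
Let $\delta>0$. Let $\mathcal E(H)$ be the set of $b\in\mathcal B(H)$ for which there is $y\in\mathcal Y$ with
\begin{equation}\label{eq:exc}
n(y)\mid\Delta(b),\qquad n(y)\geq H^\delta,\qquad[y]\neq\varphi(b)\ \text{ for all }\varphi\in\Phi.
\end{equation}
Then $|\mathcal E(H)|\ll_\delta H^{w-\eta}$ for some $\eta=\eta(\delta)>0$.
\end{proposition}

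\begin{proof}
Suppose not. Then there are $H_\nu\to\infty$ with $|\mathcal E(H_\nu)|\geq H_\nu^{w-1/\nu}$. We put
$$\theta_\nu=\nu^{-1/2}+(\log\log H_\nu)^{-1/2},\qquad R_\nu=\lceil H_\nu^{\theta_\nu}\rceil.$$
The corresponding $H$ and $R$ satisfy (\ref{eq:scale}). We may remove repeated polynomial factors from $\Delta$, since this changes neither $U$ nor the prime divisors of the values. After a change of coordinates in $\mathrm{GL}_k(\ZZ)$, Lemma \ref{lemsmall} applies. In the new coordinates $\mathcal B(H)$ is covered by $O(H^w/R^k)$ translates of $\{1,\dotsc,R\}^k$. Hence there is $b_0$, with coordinates in $\KK\cap{}^*\ZZ$, such that the set $\mathcal X$ of $u$ in the box with $b_0+u\in\mathcal E(H)$ is large. We remove from $\mathcal X$ the small set in Lemma \ref{lemsmall} (ii).

We choose an internal map $u\mapsto y_u$ on $\mathcal X$ such that $y_u$ satisfies (\ref{eq:exc}) for $b=b_0+u$. By Lemma \ref{lemszpiro} there is a real $\delta'>0$ with
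\begin{equation}\label{eq:size}
\delta'\log H\leq h(y_u)\ll\log H.
\end{equation}
In particular $y_u\in Y(\FF)$. Among the closed subsets $W\subseteq(\Af^k\times Y)_\FF$ which contain $(u,y_u)$ for a large set of $u\in\mathcal X$ we take a minimal one, and we replace $\mathcal X$ by that large set. Then $W$ is irreducible and dominates $\Af^k$. A proper closed subset of $W$ contains $(u,y_u)$ only for a small set of $u$.

\medskip
\emph{Step 1: $W$ has dimension $k$.} Suppose that $\dim W=k+e$ with $e\geq1$. Let $F_0\subset\FF$ be a finitely generated extension of $\Qb$ over which $W$ and $b_0$ are defined, and let $c_1,\dotsc,c_s$ be a transcendence basis of $F_0$. The extreme coefficients and the discriminants of the minimal polynomials of the $c_j$ over ${}^*\ZZ$ give a positive integer $N_0\leq H^{O(1)}$ outside whose divisors the $c_j$ are units and generate unramified fields. We take $q$ and $\tau$ from Lemma \ref{lemforms} for the tangent space to the fibre of $W\to\Af^k$ at the generic point of $W$.

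Now let $m$ be any ordinary positive integer. We choose $u_1,\dotsc,u_m\in\mathcal X$ in turn, such that $x_i=(u_i,y_{u_i})$ is a generic point of $W$ over $F_0(x_1,\dotsc,x_{i-1})$. This is possible: we must avoid countably many proper closed subsets of $W$, any finite number of them can be avoided, and a countable family of internal sets with the finite intersection property has non-empty intersection. We write $y_i=y_{u_i}$, $\Delta_i=\Delta(b_0+u_i)$ and $u_i=(u_{i1},\dotsc,u_{ik})$.

The point $z=(c,b_0,x_1,\dotsc,x_m)$ lies in the open subvariety
$$T\subset\Gm^s\times\Af^k\times(\Gm^k\times Y)^m$$
on which all $\Delta_i$ are non-zero. It has bounded degree and height $O(\log H)$, and its locus $Z$ has dimension $r=s+m(k+e)$. It is integral and unramified outside the divisors of $N=3N_0\prod_i(\Delta_i\prod_ju_{ij})$, and
\begin{equation}\label{eq:cost}
\log\rad N\leq\log N_0+\sum_i\log\rad\Delta_i+o(\log H).
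\end{equation}

We use the same letters for the coordinate functions on $T$. For each $i$ we have the logarithmic $k$-forms
$$\alpha_{i,0}=\dlog u_{i1}\wedge\dotsb\wedge\dlog u_{ik},\qquad\alpha_{i,1}=\dlog\Delta_i\wedge\dlog u_{i2}\wedge\dotsb\wedge\dlog u_{ik}.$$
Let $\tau_{i,l}$ be the pullback from the $i$-th copy of $Y$ of the product of $\tau$ with the $l$-th coordinate section of $A$. For all choices of $a_i\in\{0,1\}$ and of $l_i$ we obtain a logarithmic $(r,q)$-form
\begin{equation}\label{eq:forms}
(\dlog c_1\wedge\dotsb\wedge\dlog c_s)^{\otimes q}\wedge\bigwedge_{i=1}^m\bigl(\alpha_{i,a_i}^{\otimes q}\wedge\tau_{i,l_i}\bigr).
\end{equation}

We compute the restrictions of these forms to $Z$ in the finite extension $F=F_0(x_1,\dotsc,x_m)$ of its function field. Because of the first factor, we may work modulo the differentials of $F_0$, which include those of $b_0$. The space $\Omega_{F/F_0}$ is the direct sum of the cotangent spaces of $W$ at the points $x_i$. In the $i$-th summand, $\alpha_{i,0}^{\otimes q}\wedge\tau$ is non-zero by the choice of $\tau$, and
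$$\alpha_{i,1}=\xi_i\,\alpha_{i,0}\quad\text{with}\quad\xi_i=\frac{u_{i1}\,\partial_1\Delta(b_0+u_i)}{\Delta_i}.$$
So the forms (\ref{eq:forms}) do not all vanish on $Z$. The map $\psi$ which they define sends $z$ to the Segre product of the points $(1:\xi_i^q)$ and $y_i$, and therefore
$$h(\psi(z))=\sum_i\bigl(q\,h(\xi_i)+h(y_i)\bigr).$$
A prime divisor of $\Delta_i$ divides the denominator of $\xi_i$ unless it divides $u_{i1}$ or $\partial_1\Delta(b_0+u_i)$. As we have removed the set in Lemma \ref{lemsmall} (ii), this gives
$$h(\xi_i)\geq\log\rad\Delta_i-2\log R.$$
We insert these relations and (\ref{eq:cost}) into Lemma \ref{lemvojta}. The terms $\log\rad\Delta_i$ cancel, and with (\ref{eq:size}) we find
$$m\delta'\log H\leq\sum_ih(y_i)\leq q\log N_0+o(\log H).$$
Since $q$ and $N_0\leq H^{O(1)}$ do not depend on $m$, this is false for large $m$.

\medskip
\emph{Step 2: the moduli point is a non-constant rational function of $u$.} The image $V$ of $W$ in $\Af^k\times M$ is irreducible over $\FF$. The points $(u,[y_u])$ are $\KK$-rational and dense in $V$, so $V$ is defined over $\KK$. By Step 1 it is generically finite over $\Af^k$, and by Lemma \ref{lemsmall} (iii) its degree is one. After removing a small set from $\mathcal X$, we thus have a rational map $\varphi$ over $\KK$ with
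\begin{equation}\label{eq:graph}
[y_u]=\varphi(b_0+u)\quad\text{for all }u\in\mathcal X.
\end{equation}
If $\varphi$ were constant, then $W=\Af^k\times\{y\}$ for a single point $y$. Then $n(y)\geq H^\delta>R$ would divide $\Delta(b_0+u)$ for all $u\in\mathcal X$, contrary to Lemma \ref{lemsmall} (i).

\medskip
\emph{Step 3: $\varphi$ lies in $\Phi(\KK)$.} Let $U'$ be the normalization of $U_\KK$ in the reduced generic fibre of the pullback of $Y\to M$ by $\varphi$. Consider a prime divisor of $U_\KK$, given in the coordinates $u$ by an irreducible polynomial $P$ with coefficients in $\KK\cap{}^*\ZZ$. It does not divide $\Delta(b_0+u)$.

Suppose that $\varphi$ maps the generic point of this divisor into $\Mb\setminus M$. We write $\varphi$ in homogeneous coordinates, using polynomials with coefficients in $\KK\cap{}^*\ZZ$ one of which, say $Q_0$, is prime to $P$. The equations of $\Mb\setminus M$ pull back to multiples of $P$ in $\KK[u]$. Let $a$ be a common denominator of the quotients, and put $Q=3aQ_0\Delta(b_0+u)$. If $u\in\mathcal X$ and if $p$ divides $P(u)$ but not $Q(u)$, then $[y_u]$ reduces into the boundary at $p$. This contradicts $n(y_u)\mid\Delta(b_0+u)$. So no such $p$ exists, and $\mathcal X$ is small by Lemma \ref{lemsmall} (iv) with $e=2$, which is false.

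Suppose next that $U'$ ramifies over the divisor. The group $\Gamma$ permutes the points above its generic point transitively, so they have a common ramification index $e\geq2$. In their semilocal ring we can write $P=\beta\pi^e$ with a unit $\beta$. We choose a multiple $Q$ of $3\Delta(b_0+u)$, prime to $P$ and with coefficients in $\KK\cap{}^*\ZZ$, such that $\beta$ and $\beta^{-1}$ are integral over ${}^*\ZZ[u,1/Q]$. For $u\in\mathcal X$ outside a hypersurface, $(u,y_u)$ defines a point of $U'$ at which $\beta$ and $\pi$ take non-zero values in the field of definition of $y_u$. If $p\nmid Q(u)$, then this field is unramified at $p$ and the value of $\beta$ is a unit above $p$. Hence $e$ divides $\ord_pP(u)$, and Lemma \ref{lemsmall} (iv) gives a contradiction again.

By purity of the branch locus, $U'\to U_\KK$ is finite \'etale. Outside a closed subset of codimension at least two, $U'$ maps to $Y$ and so carries a smooth family of curves inducing $\varphi$. Such a family on a smooth variety extends across codimension two. For $g\geq2$ this is Moret-Bailly's purity theorem \cite{MB}, and for $g=1$ it holds because $Y$ is affine. Thus $\varphi\in\Phi(\KK)$.

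\medskip
By Lemma \ref{lemfinite}, $\varphi$ is defined over $\Qb\cap\KK=\QQ$. So $\varphi\in\Phi$, and (\ref{eq:graph}) contradicts (\ref{eq:exc}).
\end{proof}

\section{Proofs}\label{secproof}

We continue to assume (V). Proposition \ref{propmain} deals with the curves whose height is comparable to $\log H$. The same proposition, applied to the polynomial $t_1$, also deals with the smaller ones.

\begin{proof}[Proof of the Theorem]
Let $\mathcal N=\{n(y):y\in\mathcal Y\}$, a set of squarefree integers. We apply Proposition \ref{propmain} with $k=1$, $w_1=1$, $\delta=1/2$ and the polynomial $t_1$. In this case $\Phi$ is empty by Lemma \ref{lemfinite}, so the exceptional set contains $\mathcal N\cap[H^{1/2},H]$. Hence there is $\eta_1>0$ with
\begin{equation}\label{eq:sparse}
|\mathcal N\cap[1,x]|\ll x^{1-\eta_1}\quad\text{for }x\geq1.
\end{equation}

We return to the given $\Delta$. Suppose that $C$ is sporadic for $b\in\mathcal B(H)$ and that $h(C)\geq\log B$. By (\ref{eq:level}) and Lemma \ref{lemszpiro} there is $y\in\mathcal Y$ with $[y]=[C]$, $n(y)\mid\Delta(b)$ and $n(y)\geq c_1B^{c_2}$, where $c_1,c_2>0$ are constants.

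If $n(y)\geq H$, then $b$ lies in the set $\mathcal E(H)$ for $\delta=1$. This set has $O(H^{w-\eta_2})$ elements for some $\eta_2>0$, and $H^{-\eta_2}\leq B^{-\eta_2}$.

Otherwise $\Delta(b)$ is divisible by some $N\in\mathcal N$ with $c_1B^{c_2}\leq N<H$. There is a constant $c_3$ such that $\Delta$ has at most $c_3p^{k-1}$ zeros modulo each prime $p$. As all sides of $\mathcal B(H)$ are longer than $N$, the number of $b$ with $N\mid\Delta(b)$ is $O(H^wc_3^{\omega(N)}/N)$. By (\ref{eq:sparse}) and partial summation,
$$\sum_{N\in\mathcal N,\ N\geq c_1B^{c_2}}\frac{c_3^{\omega(N)}}{N}\ll B^{-c_2\eta_1/2}.$$
The theorem follows with $\eta=\min(\eta_2,c_2\eta_1/2)$.
\end{proof}

\begin{proof}[Proof of the Corollary]
We take $k=n$, $w_i=i$ and $\Delta=2\disc(f)$, and we identify $f$ with its vector of coefficients $b$. We call a set of polynomials negligible if it has $O(H^{w-\eta})$ elements in $\mathcal B(H)$ for some $\eta>0$. Let $N_1(C)$ be the product of the primes which divide $N(C)$ exactly once, and let $m(f)$ be the product of the primes whose square divides $\disc(f)$. By the tail estimates of Bhargava, Shankar and Wang \cite{BSW}, for every $\delta>0$ the set of $f$ with $m(f)\geq H^{\delta/2}$ is negligible.

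We first prove the stronger statement mentioned in section \ref{secstat}. Let $C$ have good reduction outside the divisors of $\Delta(b)$, and suppose that $N_1(C)\geq H^\delta$. At a prime dividing $N_1(C)$ the Jacobian is semistable and $C$ is bad, so $[C]$ reduces into the boundary. As in Lemma \ref{lemszpiro} this gives $\log N_1(C)\ll h(C)+1$. The theorem, with $B$ a small power of $H$, shows that for $f$ outside a negligible set we have $[C]=\varphi(b)$ with $\varphi\in\Phi$.

We discard further negligible sets and take $H$ large. Then $m(f)<H^{\delta/2}$, the point $b$ lies in the open set $U_0$ of Proposition \ref{proprigid} for each of the finitely many $\varphi\in\Phi$, and the geometric automorphism group of $C_f$ has order two. Since $N_1(C)/m(f)>H^{\delta/2}$, some prime $p>p_0$ divides $N_1(C)$ but not $m(f)$. It satisfies $\ord_p\Delta(b)=1$ and $f_p(C)\leq1$. Proposition \ref{proprigid} gives $\varphi=\varphi_0$. Thus $[C]=[C_f]$, and $C$ is a quadratic twist of $C_f$.

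It remains to check that $N_1(C_f)\geq H^{1/2}$ outside a negligible set. The number of integers of size $H^{O(1)}$ with a given radical is $O_\varepsilon(H^\varepsilon)$. The discriminant has degree $n-1$ in $a_n$ with constant leading coefficient, so it takes each value $O(H^{w-n})$ times. As $n\geq3$, the $f$ with $\rad\disc(f)<H$ form a negligible set. If an odd prime $p$ divides $\disc(f)$ exactly once, then the reduction of $C_f$ is irreducible with one node, and $p\mid N_1(C_f)$. Outside a negligible set we therefore have
$$N_1(C_f)\geq\frac{\rad\disc(f)}{2m(f)}\geq\tfrac12H^{3/4}\geq H^{1/2}.$$
A curve with $N(C)=N(C_f)$ then satisfies the assumptions above with $\delta=1/2$.
\end{proof}

The proof of the effective hyperelliptic Shafarevich theorem in \cite{vK} rests on unit equations. We close by describing the solutions of these equations for almost all $b$.

\begin{proposition}
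There is $\eta>0$ such that for $H\geq B\geq1$, all but $O(H^wB^{-\eta})$ of the $b\in\mathcal B(H)$ have the following property. If $x$ and $1-x$ are units of $\ZZ[1/\Delta(b)]$ and $h(x)\geq\log B$, then $x=\xi(b)$, where $\xi$ and $1-\xi$ are non-constant units of $\QQ[t_1,\dotsc,t_k,1/\Delta]$.
\end{proposition}

\begin{proof}
We may assume that $B$ is large. The Legendre curve with parameter $x$ has good reduction outside the divisors of $2\Delta(b)$, and its $j$-invariant $j(x)$ has height $6h(x)+O(1)$. By the theorem for $g=1$ and $2\Delta$, we may assume that $j(x)=\varphi(b)$ for one of the finitely many $\varphi\in\Phi$. Then $(b,x)$ is a rational point on a component of the pullback by $\varphi$ of the finite map $j:\PP^1\setminus\{0,1,\infty\}\to\Af^1$.

The rational points of a geometrically reducible component lie over a hypersurface. The geometrically irreducible components of degree at least two have rational points over $O(H^{w-1/3})$ of the $b$. This follows from (\ref{eq:hit}) as in Lemma \ref{lemsmall} (iii), after covering $\mathcal B(H)$ by cubes of side $H$. A component of degree one is finite and birational over the normal variety $U$. So it is the graph of a non-constant morphism $\xi:U\to\PP^1\setminus\{0,1,\infty\}$, as required.
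\end{proof}

\end{document}
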